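\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title{Exact Renormalization for Spin Glass Ground States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Genetic renormalization extracts patterns from a population of good configurations and optimizes over what those patterns allow. Nothing guarantees that the optimum survives this step. We give a version in which it always does. On the $L\times L\times L$ spin glass with Gaussian couplings, our algorithm finds an exact ground state in expected time at most $2^{0.594L^2}$ for large $L$. The best previous guarantee that we know of is $2^{(0.75+o(1))L^2}$. More precisely, the expected time is at most $\exp[(s+o(1))L^2]$, where $s$ is the entropy per unit area of the ground state once the couplings are given. If the droplet picture holds, then $s=0$ and the same algorithm takes time $2^{o(L^2)}$.
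\end{abstract}

\maketitle

Ground states of three-dimensional spin glasses are NP-hard to compute~\cite{Barahona}, and most numerical studies rely on heuristics. A successful one is the genetic renormalization algorithm (GRA) of Houdayer and Martin~\cite{HM}. It freezes the relative orientations on which several parents agree, treats the frozen sets as block spins, and solves the smaller problem recursively. Its authors judged their three-dimensional results by the agreement of repeated runs, with no proof of optimality and no bound on the running time. In this letter we keep their scheme of parents, patterns and best child, and obtain both. The resulting bound is exponentially better than those known for exact methods.

Let us first recall these bounds. For a cube of side $L$, the transfer matrix takes time $2^{(1+o(1))L^2}$. Sweeping along a body diagonal lowers the exponent to $\frac34L^2$, the pathwidth of the lattice~\cite{Otachi}. Periodic boundaries double both exponents. Dynamic programming over other decompositions, which includes tropical tensor networks~\cite{Liu}, cannot do much better. It must handle a separator that leaves at most two thirds of the spins on either side. The smallest such separators are asymptotically planes $x+y+z=\mathrm{const}$~\cite{BL} and contain more than $0.69L^2$ sites. The recent subexponential algorithms for satisfiability and its weighted versions~\cite{MIT,TSP} do not help here, because their bounds have exponent $N^{1-o(1)}$ with $N=L^3$. No comparable speedup in the width is known~\cite{Lampis}.

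Branch and cut~\cite{Simone} and branch-and-bound tensor networks~\cite{BBTN} do well on random samples, but the evidence for their gain is numerical. The same holds for the method closest to ours, due to Zintchenko, Hastings and Troyer~\cite{ZHT}. They list the optima of a patch for all boundary conditions and prune these lists against each other. We borrow their lists as our populations. The new step is to cover each population by a small set of cross-sections, and to prove that this set is small.

{\it The spin glass problem} --- The Edwards--Anderson Hamiltonian~\cite{EA} is
\[
H=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j ,\qquad S_i=\pm1 .
\]
The sites are $\{0,\dots,L-1\}^3$, the boundaries are free or periodic, and the $J_{ij}$ are independent standard Gaussians. Additions and comparisons of real numbers count as one step.

Our bound involves an entropy, defined as follows. Take the joint law of the couplings and of a ground state, with random overall sign, on a torus of side $\ell$. Let $\mu$ be any subsequential weak limit as $\ell\to\infty$; this is the usual construction of a metastate average~\cite{NRS}. Under $\mu$ the couplings on $\mathbb{Z}^3$ are independent standard Gaussians, and no flip of finitely many spins lowers the energy. The law $\mu$ is invariant under the lattice symmetries and under the gauge transformations
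\[
(J_{ij},S_i)\mapsto(\eta_i\eta_jJ_{ij},\,\eta_iS_i),\qquad \eta_i=\pm1 .
\]
Let $P_a$ be a horizontal $a\times a$ square of sites, and set
\begin{equation}
s=\inf_{a\ge1}\,a^{-2}\,\Ent_\mu(S_{P_a}\mid J). \label{s}
\end{equation}
Here $\Ent$ is the Shannon entropy, with natural logarithms, conditioned on all the couplings. Entropies of this kind were studied by H\"oller and Read and by Read~\cite{HR,Read}, who bounded them by a constant times the area.

{\bf Theorem.} {\it The deterministic algorithm below returns a ground state for every choice of couplings. With Gaussian couplings, its expected running time is at most $\exp[(s+o(1))L^2]$ for free boundaries and $\exp[(2s+o(1))L^2]$ for periodic boundaries. Moreover,}
\begin{equation}
s<0.594\,\ln2 . \label{main}
\end{equation}

Table~\ref{tab} compares the exponents. We now describe the algorithm, bound its cost in terms of $s$, and finally prove (\ref{main}).

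\begin{table}
\begin{ruledtabular}
\begin{tabular}{lcc}
method & free & periodic\\
\hline
transfer matrix & 1 & 2\\
diagonal sweep & 0.75 & 1.5\\
this work, proved & 0.594 & 1.188\\
\hline
this work, if the energy per spin is $-1.70$ & 0.45 & 0.90\\
this work, if $s=0$ & 0 & 0\\
\end{tabular}
\end{ruledtabular}
\caption{Values of $c$ for which an exact ground state is found in expected time at most $2^{(c+o(1))L^2}$. The last two rows are conditional and are explained in the discussion.}
\label{tab}
\end{table}

{\it Parents and patterns} --- For $L\ge64$ put $w=\lfloor L^{1/3}\rfloor$ and $t=\lfloor\sqrt w\rfloor$. A {\it block} $B$ is a translate of $\{0,\dots,w\}^2\times\{0,\dots,t\}$. Its interior $B^\circ$ is the corresponding translate of $\{1,\dots,w-1\}^2\times\{1,\dots,t-1\}$. The remaining sites form $\partial B$, and $|\partial B|\le6w^2$. The bonds of $B$ are those with at least one end in $B^\circ$.

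We use all blocks with lower corner $(iw,jw,kt)$ that fit in the cube. They have disjoint sets of bonds.

A {\it parent} is a configuration on $B$ whose energy cannot be lowered by flipping any subset of $B^\circ$. A {\it pattern} is a height $z\in\{1,\dots,t-1\}$ in the block together with an assignment of the $(w-1)^2$ interior spins at that height. Each parent thus displays $t-1$ patterns. A set of patterns is a {\it cover} if every parent displays at least one of them.

In each block we enumerate the parents and build a cover $D(B)$ greedily, always adding the pattern displayed by the most parents not yet covered. This takes time $2^{O(w^2t)}=e^{o(L^2)}$. The greedy rule for covering $n$ objects is within a factor $1+\ln n$ of optimal~\cite{Lovasz}, so
\begin{equation}
|D(B)|\le(1+|B|)\times(\text{size of a smallest cover}). \label{greedy}
\end{equation}
The sizes $|D(B)|$ are independent and identically distributed.

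A {\it child} is a configuration of the whole cube that displays, in every block $B$, some pattern of $D(B)$. The restriction of a ground state to a block is a parent, so every ground state is a child. The best child is therefore a ground state, and it remains to find it.

{\it The renormalized problem} --- A {\it column} consists of the sites, at all heights, whose horizontal coordinates are those of the interior of a block. There are at most $L^2/w^2$ columns. All other sites form the {\it wall}, which has $O(L^2/w)$ sites at each height. {\it Layer} $k$ consists of the heights $kt\le z<(k+1)t$. We extend the last layer of blocks to the top of the cube, so that it has at most $2t$ heights.

The renormalized variables are the wall spins and one pattern $p_{c,k}\in D(B_{c,k})$ for the block in column $c$ and layer $k$. Once they are fixed, the patterns cut each column into pieces of $O(w^2t)$ spins, and different pieces do not interact. Minimizing over each piece gives
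\begin{equation}
H_{\rm ren}=H_{\rm wall}+\sum_{c,k}U_{c,k}. \label{ren}
\end{equation}
Here $H_{\rm wall}$ contains the bonds with both ends in the wall. The term $U_{c,k}$ is the least energy of the bonds touching the piece between $p_{c,k-1}$ and $p_{c,k}$, plus the energy of the horizontal bonds touching $p_{c,k}$. It depends only on these two patterns and on the adjacent wall spins in layers $k-1$ and $k$.

With free boundaries the two end pieces of a column give terms with a single pattern. With periodic boundaries they merge into one term linking the last layer to the first. All the terms can be tabulated in time $L^32^{O(w^2t)}$, and the minimum of (\ref{ren}) is the energy of the best child.

For free boundaries we minimize (\ref{ren}) by successive elimination, layer by layer and, within a layer, column by column. After adding $U_{c,k}$ we minimize over $p_{c,k-1}$, which appears in no later term. At the end of layer $k$ we add the remaining wall bonds that touch layer $k-1$ and minimize over the wall spins of that layer. Tracing back the minimizers gives the configuration.

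At each step the running table is indexed by three things:
\begin{enumerate}
\item the wall spins of at most two layers, which take $2^{O(tL^2/w)}=e^{o(L^2)}$ values;
\item at most one pattern per column;
\item at most one further pattern, which takes at most $t2^{w^2}$ values.
\end{enumerate}
There are polynomially many steps, and the blocks involved in a given step do not depend on the couplings. By independence,
\begin{equation}
\E[\text{time}]\le e^{o(L^2)}\,\big(\E|D|\big)^{L^2/w^2}. \label{time}
\end{equation}
For periodic boundaries we run the same sweep once for each value of the variables of layer $0$. Each step then involves at most two distinct blocks per column, apart from the further pattern, and the exponent $L^2/w^2$ is doubled. The time bounds of the theorem will follow from
\begin{equation}
\limsup_{w\to\infty}\,w^{-2}\ln\E|D|\le s . \label{cover}
\end{equation}

{\it Why all parents look alike} --- The difficulty with (\ref{cover}) is that $s$ describes a typical ground state, whereas a cover must serve every boundary condition. Convexity closes this gap. Log-concavity of the gauge-transformed disorder has recently been used at positive temperature to study the model in high dimension~\cite{Overlap}. We need its zero-temperature form, which we now derive.

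For a configuration $S$ on $B$, put $K_{ij}=J_{ij}S_iS_j$ on the bonds of $B$. For each fixed $S$, the vector $K$ has the standard Gaussian law $\gamma$. The configuration is a parent exactly when $K$ lies in the convex cone
\[
C=\Big\{K:\ \sum_{i\in A,\ j\notin A}K_{ij}\ge0\ \text{ for all }A\subset B^\circ\Big\},
\]
where the sum runs over bonds. For given boundary spins, almost surely exactly one of the $2^{|B^\circ|}$ interior configurations is a parent. Each is a parent with probability $\gamma(C)$, so $\gamma(C)=2^{-|B^\circ|}$.

Let $\nu$ be $\gamma$ conditioned on $C$, and let $b=|\partial B|\ln2$. Summing over $S$ gives, for every measurable set $X$,
\begin{equation}
\E\,\#\{\text{parents with }K\in X\}=e^{b}\,\nu(X). \label{count}
\end{equation}

By Caffarelli's theorem~\cite{Caffarelli}, a probability measure with a log-concave density relative to $\gamma$ is the image of $\gamma$ under a $1$-Lipschitz map. This applies to $\nu$. Gaussian concentration~\cite{Ledoux} then shows that every $\Lambda$-Lipschitz function $F$ satisfies
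\begin{equation}
\E_\nu\, e^{\theta(F-\E_\nu F)}\le e^{\theta^2\Lambda^2/2}\qquad(\theta\in\mathbb{R}). \label{mgf}
\end{equation}

We use (\ref{mgf}) twice. First, it gives
\[
\nu\big(F>\E_\nu F+\Lambda\sqrt{2b}\,\big)\le e^{-b}.
\]
By (\ref{count}), the expected number of parents above this level is at most one.

Second, the restriction to $B$ of a configuration drawn from $\mu$ is a parent. By (\ref{count}) the law of its vector $K$ is at most $e^b\nu$. Jensen's inequality gives, for $\theta>0$,
\[
\theta(\E_\nu F-\E_\mu F)\le\ln\E_\mu e^{-\theta(F-\E_\nu F)}\le b+\tfrac12\theta^2\Lambda^2 .
\]
Optimizing over $\theta$ yields $\E_\nu F\le\E_\mu F+\Lambda\sqrt{2b}$. Since $2\sqrt{2b}\le6w$, the two estimates combine to
\begin{equation}
\E\,\#\{\text{parents with }F(K)>\E_\mu F+6\Lambda w\}\le1 . \label{alike}
\end{equation}

{\it Counting the patterns} --- We now prove (\ref{cover}) by a source-coding argument. Fix $\delta>0$ and a square $P=P_a$ with $\Ent_\mu(S_P\mid J)\le(s+\delta)a^2$.

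We first construct a predictor $Q(\tau\mid J)$, a probability distribution on the configurations $\tau$ of $P$. It will be bounded away from zero, be a Lipschitz function of finitely many couplings, and satisfy
\begin{equation}
\E_\mu\big[-\ln Q(S_P\mid J)\big]\le(s+2\delta)a^2 . \label{Q}
\end{equation}
Let $q(\tau\mid J)$ be the true conditional law. Replacing it by $(1-\epsilon)q+\epsilon2^{-a^2}$ raises the left side of (\ref{Q}) by at most $-\ln(1-\epsilon)$, so we fix $\epsilon$ small. Next, approximate $q$ in $L^1$ by a Lipschitz function of finitely many couplings, and project the result onto the probability simplex. Since $\ln$ is Lipschitz on $[\epsilon2^{-a^2},1]$, a close enough approximation satisfies (\ref{Q}).

Finally, average the predictor over all gauge transformations of the finitely many sites involved. This preserves (\ref{Q}), because $-\ln$ is convex and $\mu$ is gauge invariant. After averaging,
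\[
-\ln Q(S_P\mid J)=-\ln Q(+\mid K)=:f(K),
\]
where $+$ is the configuration with all spins up. The function $f$ is Lipschitz and depends only on bonds within some distance $r$ of $P$. The predictor serves only in the analysis; the algorithm does not use it.

In what follows, constants may depend on $a$ and $Q$ but not on $w$ or $t$. Consider the $t'=t-2r-1$ heights of the block that are more than $r$ away from its top and bottom. At each such height $z$, place disjoint translates of $P$ more than $r$ away from the sides, leaving only $O(w)$ sites uncovered. Let $F_z$ be the sum of the corresponding translates of $f$, and let $F=\sum_zF_z$.

The sum $F$ has $O(w^2t)$ terms, and each bond enters a bounded number of them. By the Cauchy--Schwarz inequality its Lipschitz constant is $\Lambda=O(w\sqrt t)$. By (\ref{Q}) and translation invariance, $\E_\mu F\le(s+2\delta)w^2t'$.

Call a parent exceptional if it is counted in (\ref{alike}). Every other parent has
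\[
F\le(s+2\delta)w^2t'+O(w^2\sqrt t).
\]
For large $w$ it therefore has a height $z$ at which
\begin{equation}
F_z\le(s+3\delta)w^2 . \label{good}
\end{equation}

Given the couplings, $F_z$ depends only on the pattern at height $z$. Moreover $e^{-F_z}$ is a product of predictors on disjoint squares, so it sums to one over the spins of those squares. Hence at most $2^{O(w)}e^{(s+3\delta)w^2}$ patterns at each height satisfy (\ref{good}). These patterns, together with one pattern from each exceptional parent, form a cover. By (\ref{greedy}) and (\ref{alike}),
\[
\E|D|\le(1+|B|)\Big(1+t\,2^{O(w)}e^{(s+3\delta)w^2}\Big).
\]
Since $\delta$ is arbitrary, (\ref{cover}) follows.

{\it An explicit bound on the entropy} --- Let $m=\E_\mu[J_{ij}S_iS_j]$. By symmetry this is the same for every bond, and $-3m$ is the limiting ground state energy per spin.

A conditional entropy is at most the mean of $-\ln Q$ for any predictor $Q$. Take
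\[
Q(\tau\mid J)=Z^{-1}\exp\Big(\lambda\sum J_{ij}\tau_i\tau_j\Big),
\]
with the sum over the $2a(a-1)$ bonds inside $P_a$. This gives $\Ent_\mu(S_{P_a}\mid J)\le\E\ln Z-2a(a-1)\lambda m$. The average of $Z$ over the signs of the couplings is $2^{a^2}\prod\cosh\lambda J_{ij}$. Applying Jensen's inequality to this average and letting $a\to\infty$, we get
\begin{equation}
s\le\ln2-2\big(\lambda m-\E\ln\cosh\lambda J\big), \label{ann}
\end{equation}
where $J$ is one standard Gaussian. We need a lower bound on $m$ and an upper bound on the last term.

To bound $m$ we construct a configuration on the torus of side $\ell$. Ignore the bonds that wrap around; they then contribute zero on average. Visit the lines parallel to the $x$ axis in lexicographic order, and optimize each line exactly given the earlier ones. Each line makes a nonnegative contribution to $-H$.

All but $O(\ell)$ lines have two earlier neighbors. The bonds to these have not yet been examined, so the line feels independent Gaussian fields $h_i$ of variance $2$. The fields are independent of the couplings $J_i$ along the line. Eliminate its spins from the left, starting from $x_1=h_1$, by means of
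\[
\max_{S_i}\,(x_i+J_iS_{i+1})S_i=\max(|x_i|,|J_i|)+u_iS_{i+1}.
\]
Here $|u_i|=\min(|x_i|,|J_i|)$ and $x_{i+1}=h_{i+1}+u_i$. For $1<i<\ell$, the symmetry of $J_i$ shows that site $i$ contributes on average
\[
\E\max(|x_i|,|J_i|)=\E|x_i+J_i|=\E\,\psi(u_{i-1}),
\]
where $\psi(u)=\E|G+u|$ and $G$ is a centered Gaussian of variance $3$.

Shifting a centered Gaussian stochastically increases its absolute value. Hence $|u_{i-1}|$ stochastically dominates $v=\min(|h|,|J|)$, with $h$ and $J$ independent of variances $2$ and $1$. As $\psi$ is even and increases with $|u|$, we conclude that $3m\ge\E\psi(v)$.

Now $\psi(0)=\sqrt{6/\pi}$ and
\[
\psi''(u)=\tfrac13\psi(0)\,e^{-u^2/6}\ge\tfrac13\psi(0)(1-u^2/6).
\]
Integrating twice gives
\[
\psi(u)\ge\sqrt{6/\pi}\,\big(1+u^2/6-u^4/216\big).
\]
In polar coordinates $v=R\min(\sqrt2\cos\phi,\sin\phi)$, with $\phi$ uniform on $(0,\pi/2)$ and independent of $R$, $\E R^2=2$ and $\E R^4=8$. Splitting the angular integrals at $\phi_0=\arctan\sqrt2$, we find
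\begin{align*}
\E v^2&=2-\frac{2\phi_0+2\sqrt2}{\pi}>0.4915,\\
\E v^4&=12-\frac{54\phi_0+38\sqrt2}{3\pi}<0.8245 .
\end{align*}
Therefore
\begin{equation}
3m>1.489 . \label{m}
\end{equation}

For the last term of (\ref{ann}), write
\[
g(y)=\ln\cosh(\lambda\sqrt y)=\sum_{k\ge1}\ln\Big(1+\frac{\lambda^2y}{\pi^2(k-\frac12)^2}\Big).
\]
The series shows that $g^{(4)}<0$ on $[0,\infty)$. Let $p$ be the cubic that matches $g$ and $g'$ at $y_\pm=3\pm\sqrt6$. The error of this interpolation is
\[
g(y)-p(y)=\tfrac1{24}\,g^{(4)}(\xi)\,(y-y_-)^2(y-y_+)^2\le0 .
\]
The law with weights $\omega_\pm=\frac12(1\mp\sqrt{2/3})$ at $y_\pm$ has the same first three moments as $J^2$, namely $1$, $3$ and $15$. Thus
\begin{equation}
\E\ln\cosh\lambda J\le\E\,p(J^2)=\omega_-g(y_-)+\omega_+g(y_+). \label{quad}
\end{equation}

For $\lambda=2/3$ we have $g(y_-)<0.11766$ and $g(y_+)<0.90667$, while $\omega_-<0.90825$ and $\omega_+<0.09176$. The right side of (\ref{quad}) is then below $0.1901$. By (\ref{m}), $\lambda m>0.33088$, and (\ref{ann}) gives
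\[
s<0.69315-2(0.33088-0.1901)<0.4116<0.594\ln2 .
\]
This proves (\ref{main}) and completes the proof of the theorem.

{\it Discussion} --- Two changes turn genetic renormalization into an exact method. The parents are local and exhaustive, so the ground state is always among them. The patterns need only cover the parents, and need not be common to all of them. The sweep then pays for the patterns that ground states actually display rather than for all configurations of a separator. This is how the exponent falls below the value $0.69$ that limits dynamic programming over full separators.

The constant $0.594$ reflects our estimate of $s$, and a better estimate would require no change to the algorithm. The accepted numerical value of the ground state energy is $3m\simeq1.70$~\cite{Pal}. If it is correct, (\ref{ann}) and (\ref{quad}) with $\lambda=0.85$ give $s<0.45\ln2$.

In the droplet picture~\cite{FH} the couplings determine the ground state up to a global flip. The entropy in (\ref{s}) is then at most $\ln2$, so $s=0$ and the expected time is $2^{o(L^2)}$. The same conclusion holds with infinitely many ground states, provided that their entropy in a window of side $a$ is $o(a^2)$. We have not proved that $s=0$.

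Our result is narrower than the GRA in scope. The time bound uses Gaussian couplings and gauge symmetry, so it covers neither $\pm J$ couplings nor the traveling salesman problem. It is also asymptotic: we have run no tests, and we make no claim about speed at the sizes now simulated. At those sizes it would be natural to try replacing the exhaustive populations by sampled ones, at the price of the guarantee.

\end{document}
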